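\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Semiclassical limit of the Gross--Pitaevskii equation in the presence of a Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semiclassical limit of the Gross--Pitaevskii equation with a Dirichlet condition, in any dimension. We prove that, for as long as the limiting potential flow is smooth and free of vacuum, suitably prepared solutions are described to all orders by an outer expansion and a one-dimensional boundary layer of amplitude one. The flow need not be small. The boundary value may be zero, as it is on an impenetrable obstacle. This settles a problem left open by Chiron and Rousset.
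\end{abstract}

\section{Introduction}

A superfluid slips along a solid wall without friction, but its density drops to zero there. The density recovers within a few healing lengths, and further away the fluid is expected to obey the Euler equations. In a flow past an obstacle, vortices are born in this depleted layer \cite{FPR,PNB}. It is therefore natural to ask whether the layer stays attached to the wall while the outer flow is smooth.

We address this question for the Gross--Pitaevskii equation in the dimensionless form
\begin{equation}\label{GP}
\begin{cases}
i\e\partial_t\psi+\dfrac{\e^2}{2}\Delta\psi=(|\psi|^2-1)\psi&\text{in }Q=(0,T)\times\Omega,\\[1ex]
\psi=g\,e^{i\phi_b/\e}&\text{on }\Sigma=(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
Here $|\psi|^2$ is the density, $\e$ is the ratio of the healing length to the scale of the flow, and $g\ge0$ and $\phi_b$ are given real functions. The set $\Omega\subset\R^d$, $d\ge1$, is either a half-space or a smooth domain with compact boundary, such as a container or the exterior of an obstacle. We write $z=d(x,\partial\Omega)$ and, near the boundary, denote by $\sigma$ the projection of $x$ on $\partial\Omega$.

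The substitution $\psi=ae^{i\Phi/\e}$, with $a>0$, turns the equation into
\begin{equation}\label{Mad}
\partial_ta^2+\Div(a^2\nabla\Phi)=0,\qquad
\partial_t\Phi+\frac12|\nabla\Phi|^2+a^2-1=\frac{\e^2}{2}\frac{\Delta a}{a}.
\end{equation}
For $\e=0$ this is the system of compressible potential flow,
\begin{equation}\label{Euler}
\partial_t\rho+\Div(\rho u)=0,\qquad\partial_t\phi+\frac12|u|^2+\rho-1=0,\qquad u=\nabla\phi.
\end{equation}
Throughout the paper we fix a smooth solution of \eqref{Euler} in $\overline Q$ such that
\[
\inf_Q\rho>0,\qquad \rho-1,\ u-u_\infty\in H^\infty(Q)=\bigcap_lH^l(Q).
\]
The vector $u_\infty$ is constant, and is parallel to $\partial\Omega$ if $\Omega$ is a half-space. Let $\nu=\partial_z\phi|_\Sigma$ be the normal velocity. We consider two kinds of boundary.

\smallskip\noindent
{\bf Case I} (impenetrable wall): $g=0$, and $\nu=0$ on $\Sigma$.

\smallskip\noindent
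{\bf Case II} (permeable boundary): $g$ differs from a constant by an element of $H^\infty(\Sigma)$, $\phi=\phi_b$ on $\Sigma$, and
\begin{equation}\label{sub}
\inf_\Sigma\big(\min(\rho,g^2)-\nu^2\big)>0.
\end{equation}

In the absence of a boundary, the passage from \eqref{Mad} to \eqref{Euler} was justified by G\'erard \cite{Ge} and Grenier \cite{Gr}; see also \cite{AC}. For the Neumann condition, Lin and Zhang \cite{LZ} proved convergence of the density and the current in exterior domains, and Lin and Wei \cite{LW} constructed steady flows. Chiron and Rousset \cite{CR} justified the full expansion for the Neumann problem in a half-space, where the layer has amplitude $\OO(\e)$. They left open the Dirichlet problem, whose layer has amplitude one and had been computed formally by Pham, Nore and Brachet \cite{PNB}. Gui and Zhang \cite{GZ} gave a partial answer. They treated the boundary value $\psi=1$ in a three-dimensional half-space, for flows that are small in a high Sobolev norm. A formal half-space expansion for quantum fluids appears in \cite{AV}. We know of no earlier justification of the layer for the condition $\psi=0$, or for large flows.

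Our approach is modeled on that of Almog, Berlyand, Golovaty and Shafrir \cite{ABGS} for steady states of a superconductor carrying a strong current. They glue a compressible potential flow to a one-dimensional layer of amplitude one. They then control the remainder by a quadratic form in amplitude and phase, which is coercive when the flow is sufficiently subsonic. We use a form of the same kind as a Lyapunov functional. Since the problem is now time-dependent, we may measure the velocity in a frame that slides along the boundary, so that only the normal velocity has to be subsonic.

The corrections to the outer flow are governed by the acoustic operator
\[
\PP\vartheta=(D+\Div u)D\vartheta-\Div(\rho\nabla\vartheta),\qquad D=\partial_t+u\cdot\nabla,
\]
for which we need the following classical fact (cf.\ \cite{Ik}).

\begin{proposition}\label{prop:outer}
For all $F\in H^\infty(Q)$ and $\beta\in H^\infty(\Sigma)$, the equation $\PP\vartheta=F$ has a solution $\vartheta\in H^\infty(Q)$ with $\partial_z\vartheta|_\Sigma=\beta$ in Case I, and $\vartheta|_\Sigma=\beta$ in Case II.
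\end{proposition}

Near the boundary we use the variable $Z=z/\e$. To leading order the complex amplitude $P(t,\sigma,Z)$ solves
\begin{equation}\label{prof}
\frac12P''+i\nu P'+(\rho-|P|^2)P=0\ \text{ in }\R_+,\qquad|P(0)|=g,\qquad P(\infty)=\sqrt\rho,
\end{equation}
where primes denote $Z$-derivatives and $\rho$ is evaluated on $\Sigma$. Set
\begin{equation}\label{tau}
\kappa=\sqrt{\rho-\nu^2},\qquad\tau_0=\sqrt{g^2-\nu^2},\qquad
\tau=\kappa\,\frac{\tau_0+\kappa\tanh\kappa Z}{\kappa+\tau_0\tanh\kappa Z},\qquad\alpha=\arctan\frac\nu\kappa.
\end{equation}

\begin{proposition}\label{prop:inner}
The function $P=e^{i\alpha}(\tau-i\nu)$ solves \eqref{prof}. In Case II there is $\gamma>0$ such that, with $n_0=|P|^2$,
\begin{equation}\label{1d}
\int_0^\infty\Big[\frac{n_0}{4}|y'|^2+\Big(n_0^2-\frac{\rho^2\nu^2}{n_0}\Big)y^2\Big]dZ\ge\gamma\|y\|_{H^1(\R_+)}^2
\end{equation}
for all real $y\in H^1_0(\R_+)$ and all $(t,\sigma)\in\Sigma$.
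\end{proposition}

For $g^2<\rho$ the profile is a piece of the dark soliton \cite{Ts}. In Case I it is $\sqrt\rho\tanh(\sqrt\rho Z)$.

Let $\LL$ be the space of complex functions $B(t,\sigma,Z)$ such that $e^{\gamma Z}B\in H^\infty(\Sigma\times\R_+)$ for every $\gamma<\inf\kappa$. Choose $z_0$ so small that, for $z\le z_0$, the coordinates $(\sigma,z)$ are smooth and $\rho-(\partial_z\phi)^2$ has a positive lower bound. Let $0\le\chi\le1$ be smooth, with $\chi(z)=1$ for $z\le z_0/2$ and $\chi(z)=0$ for $z\ge z_0$. We write
\[
B^\e(t,x)=\chi(z)B(t,\sigma,z/\e),
\]
omitting the factor $\chi$ when $\Omega$ is a half-space. The leading amplitude is
\[
A_0=\sqrt\rho+B_0^\e,\qquad B_0=P-P(\infty).
\]

For an odd integer $s=2k+1$, let $X_s$ be the space of functions $w$ such that $\partial_t^jw$ is continuous in time with values in $H^{s-2j}\cap H^1_0(\Omega)$, for $0\le j\le k$. We seek solutions of the form $\psi=\psi_a+w$, where $\psi_a$ satisfies the boundary condition and $w\in X_s$. An initial value $w_0\in H^s(\Omega)$ is called \emph{compatible} if the values $w_j$ that the equation assigns to $\partial_t^jw(0)$ lie in $H^1_0(\Omega)$ for $0\le j\le k$.

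\begin{theorem}\label{thm:main}
In both cases there exist real $a_j,\phi_j\in H^\infty(Q)$, profiles $B_j\in\LL$, $j\ge1$, and a smooth function $\psi_a=Ae^{i\Phi/\e}$ satisfying the boundary condition, with
\begin{equation}\label{exp}
\Phi\sim\phi+\sum_{j\ge1}\e^j\phi_j,\qquad A\sim A_0+\sum_{j\ge1}\e^j(a_j+B_j^\e),
\end{equation}
for which the following holds. Given an odd $s>d/2+3$ and $m\ge3$, there are $N$ and $\e_0>0$ such that, if $\e<\e_0$ and $w_0$ is compatible with $\|w_0\|_{H^s}\le\e^N$, then \eqref{GP} has a unique solution $\psi\in\psi_a+X_s$ on $[0,T]$ with $\psi(0)=\psi_a(0)+w_0$. It satisfies
\begin{equation}\label{main}
\sup_{0\le t\le T}\|\psi-\psi_a\|_{H^s(\Omega)}\le\e^m.
\end{equation}
In particular, in $Q$,
\begin{equation}\label{point}
\big|\psi-A_0e^{i\phi_1}e^{i\phi/\e}\big|\le C\e,\qquad|\psi|\ge C^{-1}\tanh(z/\e).
\end{equation}
Every $w_0\in H^s_0(\Omega)$, and so $w_0=0$, is compatible.
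\end{theorem}

The expansions \eqref{exp} mean that the remainder after the term of order $J$ is $\OO(\e^{J+1-l})$ in $H^l(Q)$, for all $J$ and $l$. As in \cite{CR,GZ}, the data in Theorem \ref{thm:main} are prepared to high order. At an impenetrable wall, the leading profile alone suffices to determine the density.

\begin{theorem}\label{thm:rough}
In Case I there is $C>0$ such that, for small $\e$, every solution $\psi\in\psi_a+X_s$ of \eqref{GP} on an interval $[0,T']\subset[0,T]$ satisfies
\begin{equation}\label{rough}
\sup_{0\le t\le T'}\big\||\psi|^2-A_0^2\big\|_2\le C\big(\e+\|r\|_2+\e\|\nabla r\|_2+\|r\|_4^2\big),
\end{equation}
where $r=(\psi e^{-i\phi/\e}-A_0)|_{t=0}$.
\end{theorem}

If $\partial\Omega$ is compact and the right-hand side of \eqref{rough} is $o(\e^{1/2})$, it follows that
\[
\big\||\psi|^2-\rho\big\|_2^2=\frac{2\e}{3}\int_{\partial\Omega}\rho^{3/2}+o(\e),
\]
which gives the exact rate of convergence to the Euler density.

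Case I involves no restriction on the Mach number. By \eqref{point}, the solutions of Theorem \ref{thm:main} shed no vortex before time $T$, even where the flow is supersonic. We make no claim about later times, when shocks may have formed. The layer also affects the wave function in the bulk at order one, through the factor $e^{i\phi_1}$. Indeed, $\PP\phi_1=0$ and, on $\Sigma$,
\begin{equation}\label{phi1}
\rho\,\partial_z\phi_1=\partial_t\sqrt\rho+\Div_{\partial\Omega}(\sqrt\rho\,u)\ \text{ (Case I)},\qquad
\phi_1=\arctan\frac{\nu}{\tau_0}-\alpha\ \text{ (Case II)}.
\end{equation}
For the boundary value $\psi=1$ of \cite{GZ} we have $\rho=1-\nu^2/2$ on $\Sigma$. Condition \eqref{sub} then reads $\sup\nu^2<2/3$, which is the whole range of subsonic normal velocities.

Section 2 deals with the outer expansion. In Section 3 we solve the layer problem, which supplies the boundary conditions for the outer terms. The two are combined in Section 4, where both theorems are proved. Below, $(\xi,\eta)=\re(\bar\xi\eta)$, and $C$ and $\gamma$ are positive constants independent of $\e$. A family of functions is $\OO(\e^\infty)$ if each of its $H^l$-norms is $\OO(\e^J)$ for all $J$.

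\section{Outer approximation}

\subsection{The linearized outer problem}

Define a vector field tangent to $\partial\Omega$ by
\begin{equation}\label{b0}
b_0=u\ \text{ in Case I},\qquad b_0=u-\chi(z)\,\partial_z\phi\,\nabla z\ \text{ in Case II}.
\end{equation}
By the choice of $z_0$,
\begin{equation}\label{relsub}
\rho-|u-b_0|^2\ge\gamma\quad\text{in }Q.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
After subtracting a function with the required trace, we may assume that $\beta=0$. The flow $\Xi(t,\cdot)$ of $b_0$ consists of diffeomorphisms of $\overline\Omega$ with bounded derivatives. In the coordinates it defines, the equation becomes
\begin{equation}\label{wave}
\partial_t(J\partial_t\vartheta+\mu\cdot\nabla\vartheta)+\Div(\mu\,\partial_t\vartheta-M\nabla\vartheta)=JF,
\end{equation}
where $J=\det\nabla\Xi$, $\mu=J(\nabla\Xi)^{-1}(u-b_0)$, and
\[
M=J(\nabla\Xi)^{-1}\big[\rho I-(u-b_0)\otimes(u-b_0)\big](\nabla\Xi)^{-\top}.
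\]
The matrix $M$ is uniformly positive by \eqref{relsub}. In Case I we have $\mu=0$, and the boundary condition is the conormal one for $M$.

Extend the coefficients to $t\ge-t_0$, keeping these properties, and extend $F$ so that it vanishes near $t=-t_0$. Consider Galerkin approximations with zero data at $-t_0$, in $H^1$ in Case I and in $H^1_0$ in Case II. Differentiate \eqref{wave} $j$ times in $t$ and test with $\partial_t^{j+1}\vartheta$. The term $2\mu\cdot\nabla\partial_t^{j+1}\vartheta$ is integrated by parts in space, with no boundary contribution in either case. The terms in which a time derivative falls on $M$ are integrated by parts in time. Gronwall's inequality and induction on $j$ then bound $\|\partial_t^{j+1}\vartheta\|_2+\|\partial_t^j\vartheta\|_{H^1}$.

We thus obtain a solution all of whose time derivatives are bounded in $H^1$. If they are all bounded in $H^l$, then \eqref{wave}, elliptic regularity and another induction on $j$ show that they are bounded in $H^{l+1}$.
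\end{proof}

\subsection{Higher order terms}

Insert the formal series $a=\sqrt\rho+\sum_{j\ge1}\e^ja_j$ and $\Phi=\phi+\sum_{j\ge1}\e^j\phi_j$ into \eqref{Mad}. At order $\e^j$ the second equation expresses $a_j$ through $\phi_j$. Substituting the result into the first equation, we find
\begin{equation}\label{outerj}
2\sqrt\rho\,a_j=-D\phi_j+f_j,\qquad\PP\phi_j=\tilde f_j.
\end{equation}
Here $f_1=\tilde f_1=0$, and $f_j,\tilde f_j$ depend only on terms of index less than $j$. Each of their summands contains a factor $\Delta\sqrt\rho$, $a_l$ or $\phi_l$, $1\le l<j$, or a derivative of one of these. Hence they belong to $H^\infty(Q)$ if the earlier terms do. By Proposition \ref{prop:outer}, we can solve \eqref{outerj} as soon as we know $\partial_z\phi_j|_\Sigma$ in Case I, or $\phi_j|_\Sigma$ in Case II. Any solution in $H^\infty(Q)$ may be used in what follows.

\section{Inner approximation}

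Let $(a,\Phi)$ solve \eqref{Mad}. Then $(a+B)e^{i\Phi/\e}$ solves the Gross--Pitaevskii equation if
\begin{equation}\label{inner}
i\e\Big(\partial_t+\nabla\Phi\cdot\nabla+\frac12\Delta\Phi\Big)B+\frac{\e^2}{2}\Delta B+\Big(a^2-\frac{\e^2\Delta a}{2a}\Big)B=|a+B|^2(a+B)-a^3,
\end{equation}
and the boundary condition becomes
\begin{equation}\label{bc}
a+B=g\,e^{-i(\Phi-\phi)/\e}\quad\text{on }\Sigma.
\end{equation}
We put $B=\sum_{j\ge0}\e^jB_j(t,\sigma,Z)$ and expand all coefficients in powers of $z=\e Z$.

\subsection{The leading order term}

At order one, \eqref{inner} is the equation in \eqref{prof} for $P=\sqrt\rho+B_0$.

\begin{proof}[Proof of Proposition \ref{prop:inner}]
The function $\tau$ satisfies
\begin{equation}\label{ric}
\tau'=\kappa^2-\tau^2,\qquad\tau''=-2\tau\tau',\qquad\tau(0)=\tau_0,\qquad\tau(\infty)=\kappa.
\end{equation}
Since $n_0=\tau^2+\nu^2$, we have $\rho-n_0=\tau'$, and \eqref{prof} follows. We record for later use the normal velocity in the layer,
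\begin{equation}\label{vel}
\nu+\im\frac{P'}{P}=\nu+\frac{\nu\tau'}{n_0}=\frac{\rho\nu}{n_0}.
\end{equation}
We also set
\[
K(Z)=\exp\Big(-2\int_0^Z\tau\Big)=\Big(\cosh\kappa Z+\frac{\tau_0}{\kappa}\sinh\kappa Z\Big)^{-2}.
\]

Consider Case II, and suppose first that $\tau_0\ne\kappa$. By \eqref{ric}, $(n_0')^2=4(n_0-\nu^2)(n_0-\rho)^2$. It follows that
\[
n_0\Big(\frac{n_0'}{n_0}\Big)'=2n_0^2+\frac{4\rho^2\nu^2}{n_0}-2\rho^2-4\rho\nu^2.
\]
Differentiate this identity, and note that $n_0'=2(\kappa^2-\tau_0^2)\tau K$. We see that $h=\tau K/n_0>0$ solves
\[
\frac14(n_0h')'=\Big(n_0^2-\frac{\rho^2\nu^2}{n_0}\Big)h.
\]
By continuity this also holds when $\tau_0=\kappa$. By Jacobi's identity, the integral in \eqref{1d} equals $\frac14\int n_0\xi^2$, where $\xi=y'-yh'/h$. Since $y(0)=0$,
\[
y(Z)=\int_0^Z\frac{h(Z)}{h(S)}\,\xi(S)\,dS.
\]
By \eqref{sub}, $\tau$ and $n_0$ lie between two positive constants. Hence $h'/h$ is bounded and the kernel is at most $Ce^{-\gamma(Z-S)}$. Young's inequality gives $\|y\|_{H^1}\le C\|\xi\|_2$, which proves \eqref{1d}.
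\end{proof}

\begin{remark}
{\em The bound on $\nu$ in terms of $g$ cannot be relaxed beyond equality. Any solution of \eqref{prof} has the first integrals $\im(\bar PP')=\nu(\rho-|P|^2)$ and $|P'|^2=(\rho-|P|^2)^2$. When $\nu^2<\rho$ they force $|P|\ge|\nu|$, so there is no profile if $g^2<\nu^2<\rho$.}
\end{remark}

\subsection{The linearized inner problem}

Let $p=\tau-i\nu$. The linearization of the equation in \eqref{prof} at $p$ is
\[
Ly=\frac12y''+i\nu y'+\tau'y-2(p,y)p.
\]

\begin{lemma}\label{lem:L}
There is a real-linear map $\Lambda:\LL\to H^\infty(\Sigma)$ with the following property. For all $F\in\LL$ and real $\beta\in H^\infty(\Sigma)$, the equation $Ly=F$ has a solution $y\in\LL$ with $y(0)=\beta+i\Lambda F$. In Case I,
\begin{equation}\label{Lambda}
\Lambda F=\frac2\rho\int_0^\infty\tau\,\im F\,dZ.
\end{equation}
\end{lemma}

\begin{proof}
Write $y=y_1+iy_2$ and $q=y_1'+2(p,y)$. The equation $Ly=F$ is then equivalent to the triangular system
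\[
q'-2\tau q=2\re F,\qquad\frac12y_2''+\tau'y_2=\im F-\nu q,\qquad y_1'+2\tau y_1=q+2\nu y_2.
\]
By \eqref{ric}, the homogeneous second equation has the solutions $\tau$ and $\tilde\tau=Z\tau-1$, whose Wronskian is $\kappa^2$. We may therefore take
\begin{align*}
q(Z)&=-2\int_Z^\infty\frac{K(S)}{K(Z)}\re F(S)\,dS,\\
y_2(Z)&=\frac{2}{\kappa^2}\int_Z^\infty\big[\tau(Z)\tilde\tau(S)-\tilde\tau(Z)\tau(S)\big](\im F-\nu q)(S)\,dS,\\
y_1(Z)&=\beta K(Z)+\int_0^Z\frac{K(Z)}{K(S)}(q+2\nu y_2)(S)\,dS.
\end{align*}
The first two kernels and their derivatives in $(t,\sigma)$ grow at most polynomially. The third kernel and its derivatives are $\OO(e^{-\kappa(Z-S)})$. Derivatives in $Z$ are recovered from the system. Thus $y\in\LL$. The value $\Lambda F:=y_2(0)$ does not depend on $\beta$, and it reduces to \eqref{Lambda} when $\nu=\tau_0=0$.
\end{proof}

\subsection{Higher order terms}

For $j\ge1$ write $B_j=e^{i\alpha}y$. The terms of order $\e^j$ in \eqref{inner} give
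\begin{equation}\label{innerj}
e^{i\alpha}Ly=-i\,\partial_z\phi_j\,P'+a_j\Gamma+F_j,\qquad\Gamma=2|P|^2+P^2-3\rho-2\sqrt\rho\,B_0.
\end{equation}
The outer functions are evaluated on $\Sigma$, and $F_j$ depends only on terms of index less than $j$.

Each summand of $F_j$ contains some $B_l$, $l<j$, or a derivative of it, and its other factors grow at most polynomially in $Z$. All derivatives of $B_0$ are $\OO(e^{-\kappa Z})$. In a half-space, moreover, $B_0$ solves \eqref{inner} exactly when $\rho,u,g$ are constant. So in that case each summand contains either a term of positive index or a derivative of $\rho$, $u$ or $g$, and is square integrable along $\Sigma$. Consequently $F_j\in\LL$, provided that the earlier terms lie in the spaces stated in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:formal}
There exist real $a_j,\phi_j\in H^\infty(Q)$ and profiles $B_j\in\LL$, $j\ge1$, such that \eqref{Mad}, \eqref{inner} and \eqref{bc} hold to all orders in $\e$.
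\end{lemma}

\begin{proof}
{\em Case I.} Suppose that the terms of index less than $j$ are known. Here $\alpha=0$, and $P=\tau$ and $\Gamma$ are real. By \eqref{Lambda}, the solutions of \eqref{innerj} given by Lemma \ref{lem:L} satisfy
\[
\im B_j(0)=-\partial_z\phi_j+\Lambda F_j.
\]
We solve \eqref{outerj} with $\partial_z\phi_j|_\Sigma=\Lambda F_j$, and then solve \eqref{innerj} with $\beta=-a_j|_\Sigma$. This gives $a_j+B_j(0)=0$ on $\Sigma$, as required.

{\em Case II.} At order one, \eqref{bc} reads $P(0)=ge^{-i\phi_1}$. It holds if $\phi_1|_\Sigma$ is given by \eqref{phi1}, and this function belongs to $H^\infty(\Sigma)$ because $\nu$ does.

Suppose that $\phi_j|_\Sigma$ and the terms of index less than $j$ are known. We solve \eqref{outerj}, which determines the right-hand side of \eqref{innerj}, and hence $\im y(0)$. At order $\e^j$, condition \eqref{bc} has the form
\[
y(0)+(\nu+i\tau_0)\phi_{j+1}=\beta_j\quad\text{on }\Sigma,
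\]
where $\beta_j\in H^\infty(\Sigma)$ is determined by $a_j$ and $\phi_1,\dots,\phi_j$. As $\inf\tau_0>0$, the imaginary part determines $\phi_{j+1}|_\Sigma$. The real part then determines the free datum $\re y(0)$.
\end{proof}

It remains to verify the first formula in \eqref{phi1}. In Case I the field $D$ is tangent to $\Sigma$, and
\[
\im F_1=-\Big(D+\partial_z^2\phi\,Z\partial_Z+\frac12\Div u\Big)(\tau-\kappa).
\]
This operator annihilates $\kappa=\sqrt\rho$, so $2\tau\im F_1=(D+\partial_z^2\phi\,Z\partial_Z+\Div u)(\kappa^2-\tau^2)$. Since $\int_0^\infty(\kappa^2-\tau^2)\,dZ=\kappa$, we obtain
\[
\rho\,\Lambda F_1=D\kappa+(\Div u-\partial_z^2\phi)\kappa=\partial_t\kappa+\Div_{\partial\Omega}(\kappa u).
\]

\section{Uniform approximation}

We first turn the formal series into a function.

\begin{lemma}\label{lem:app}
There is a smooth $\psi_a=Ae^{i\Phi/\e}$, satisfying \eqref{exp} and the boundary condition in \eqref{GP}, whose residual
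\[
R_a=i\e\partial_t\psi_a+\frac{\e^2}{2}\Delta\psi_a-(|\psi_a|^2-1)\psi_a
\]
is $\OO(\e^\infty)$ and vanishes to infinite order on $\Sigma$.
\end{lemma}

\begin{proof}
By Borel's lemma, applied in $H^\infty(Q)$ and in $\LL$ to the terms of positive index, there are functions $a,\Phi,B$ with the expansions of Lemma \ref{lem:formal}. Start with $A=a+B^\e$. A Taylor remainder of order $J$ in \eqref{inner} carries the factor $\e^JZ^J$ and multiplies an exponentially decaying function. The errors due to the cutoff, if there is one, are exponentially small and compactly supported. Hence the residual and the mismatch in \eqref{bc} are both $\OO(\e^\infty)$. We remove the mismatch by subtracting its product with $\chi(z)$ from $A$.

Suppose now that $R_a=\OO(z^j)$ at $\Sigma$ for some $j\ge0$. If we add
\[
-\frac{2}{\e^2}\,\chi(\lambda_jz)\,\frac{z^{j+2}}{(j+2)!}\,\partial_z^jR_a(t,\sigma,0)
\]
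to $\psi_a$, the residual becomes $\OO(z^{j+1})$. The added term is $\OO(\e^\infty)$ and vanishes on $\Sigma$. Choose $\lambda_j\ge1$, independently of $\e$, so large that its $H^j(Q)$-norm is at most $(\e/2)^j$. The sum of all these corrections is $\OO(\e^\infty)$, and adding it completes the construction.
\end{proof}

The density and velocity of $\psi_a$ are
\[
n=|\psi_a|^2,\qquad U=\e\im\frac{\nabla\psi_a}{\psi_a}.
\]
With $\tilde R=R_a/\psi_a$, they satisfy
\begin{equation}\label{cont}
\partial_tn+\Div(nU)=\frac2\e\,n\im\tilde R.
\end{equation}
We choose the velocity $b$ of the moving frame, and a weight $\theta$, as follows:
\[
b=U,\quad\theta=\tanh(z/\e)\ \text{ in Case I};\qquad\quad b=b_0,\quad\theta=1\ \text{ in Case II}.
\]
We then set
\[
D_b=\partial_t+b\cdot\nabla,\qquad c=U-b,\qquad\omega=\frac{\Div(nc)}{n}.
\]
Thus $c$ and $\omega$ vanish in Case I.

\begin{lemma}\label{lem:bounds}
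For small $\e$ we have $C^{-1}\theta\le\sqrt n\le C\theta$, $\tilde R=\OO(\e^\infty)$, and
\begin{equation}\label{bounds}
\e|\nabla\psi_a|+|b|+|\nabla b|+\frac{|D_bn|}{n}+|c|+|D_bc|+|\omega|+\e|\nabla\omega|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_0+\e A_1$. For every $l$, the functions $(\e\nabla)^lA_0$ and $(\e\nabla)^lA_1$ are uniformly bounded. For $z\ge\sqrt\e$ the layer is exponentially small, so that
\begin{equation}\label{far}
n=\rho+\OO(\e),\qquad U=u+\OO(\e)\qquad(z\ge\sqrt\e),
\end{equation}
together with all derivatives. The assertions follow in this region. In the remaining one,
\begin{equation}\label{near}
A=P+\OO(\sqrt\e),\qquad\e\nabla A=P'\,\nabla z+\OO(\e)\qquad(z\le2\sqrt\e).
\end{equation}

In Case I, $A_0$ is real. For $z\le2\sqrt\e$ it equals $\kappa\tanh(\kappa z/\e)+\OO(z)$, and it is comparable to $\theta$ because $z\le C\sqrt\e\,\theta$. Both $A_0$ and $A_1$ vanish on $\Sigma$. By Taylor's formula in $Z$, the functions $(\e\nabla)^l(A_0/\theta)$ and $(\e\nabla)^l(A_1/\theta)$ are bounded. Hence $|A|$ is comparable to $\theta$, and
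\[
\arg A=\im\log(1+\e A_1/A_0)=\e\vartheta,\qquad|(\e\nabla)^l\vartheta|\le C_l.
\]
It follows that $U=\nabla\Phi+\e^2\nabla\vartheta$ and $\nabla U$ are bounded. Near $\Sigma$ we have $R_a/z=\OO(\e^\infty)$, and the derivatives of $z/\psi_a$ are bounded by powers of $1/\e$. Thus $\tilde R=\OO(\e^\infty)$, and \eqref{cont} bounds $D_bn/n$.

In Case II, $n\ge\gamma$ by \eqref{near}, and so again $\tilde R=\OO(\e^\infty)$. Since $b$ is tangent to $\partial\Omega$, we have $D_bZ=\OO(Z)$. Therefore $D_bA$, $\e\nabla D_bA$ and $D_b(\e\nabla A)$ are bounded. We obtain \eqref{bounds} from the identities $U=\nabla\Phi+\im(\e\nabla A/A)$ and
\[
\omega=\frac2\e\im\tilde R-\frac{D_bn}{n}-\Div b,
\]
the second of which follows from \eqref{cont}.
\end{proof}

Following an idea of Lassoued and Mironescu \cite{LM}, we divide the unknown by the background and write $\psi=\psi_a(1+v)$, with $v=v_1+iv_2$. We use the norm and the quadratic form
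\begin{gather*}
\|v\|_*^2=\int_\Omega\big(\e^2n|\nabla v|^2+n^2v_1^2+\e^2n|v|^2\big),\\
\EE(v)=\int_\Omega\Big(\frac{\e^2}{4}n|\nabla v|^2+n^2v_1^2+\e n\,v_1\,c\cdot\nabla v_2\Big).
\end{gather*}
The form $\EE$ is the counterpart of the amplitude--phase form of \cite{ABGS}, with the relative velocity $c$ in place of the phase gradient. Away from the layer, $\|\cdot\|_*$ is equivalent to the modulated norm of \cite{CR}. By Lemma \ref{lem:bounds} and Hardy's inequality,
\begin{equation}\label{hardy}
\|w/\psi_a\|_*+\|w/A\|_*\le C(\|w\|_2+\e\|\nabla w\|_2),\qquad w\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{lem:coer}
For small $\e$, and for all $v\in H^1(\Omega)$ in Case I or $v\in H^1_0(\Omega)$ in Case II,
\[
\gamma\|v\|_*^2\le\EE(v)+\e^2\int_\Omega n|v|^2\le C\|v\|_*^2.
\]
\end{lemma}

\begin{proof}
Only the lower bound in Case II needs proof. For $0<\lambda<1$,
\[
\e n|v_1c\cdot\nabla v_2|\le(1-\lambda)\frac{\e^2}{4}n|\nabla v_2|^2+\frac{n|c|^2v_1^2}{1-\lambda}.
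\]
Since $\lambda$ can be taken small, it suffices to show that, for real $y\in H^1_0(\Omega)$,
\begin{equation}\label{I}
I(y):=\int_\Omega\Big[\frac{\e^2}{4}n|\nabla y|^2+n(n-|c|^2)y^2\Big]\ge\gamma\int_\Omega(\e^2|\nabla y|^2+y^2).
\end{equation}
If $y$ is supported in $\{z\ge\sqrt\e\}$, this follows from \eqref{relsub} and \eqref{far}. For $z\le2\sqrt\e$, \eqref{near} and \eqref{vel} give
\[
n=n_0+\OO(\sqrt\e),\qquad c=\frac{\rho\nu}{n_0}\nabla z+\OO(\sqrt\e),\qquad dx=(1+\OO(\sqrt\e))\,d\sigma\,dz.
\]
If $y$ is supported there, we obtain \eqref{I} by applying \eqref{1d} along each normal.

In general, choose $\eta_1,\eta_2$ supported in these two regions, with $\eta_1^2+\eta_2^2=1$ and $|\nabla\eta_l|\le C\e^{-1/2}$. Then $I(y)\ge I(\eta_1y)+I(\eta_2y)-C\e\|y\|_2^2$, which gives \eqref{I} for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G(\psi)=(|\psi|^2-1)\psi$. The remainder $w=\psi-\psi_a$ has to solve
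\begin{equation}\label{w}
i\e\partial_tw+\frac{\e^2}{2}\Delta w=\GG(w):=G(\psi_a+w)-G(\psi_a)-R_a,\qquad w|_\Sigma=0.
\end{equation}
The function $\GG(w)+R_a$ is a cubic polynomial in $w,\bar w$ without constant term. The derivatives of its coefficients are bounded by powers of $1/\e$. We shall use the product rule
\begin{equation}\label{prod}
H^{l_1}\cdot H^{l_2}\subset H^{l}\quad\text{if }\ 0\le l\le\min(l_1,l_2)\ \text{ and }\ l_1+l_2-l>d/2.
\end{equation}
Since $R_a$ is flat on $\Sigma$, every $w_0\in C_c^\infty(\Omega)$ is compatible. By \eqref{prod} and density, so is every $w_0\in H^s_0(\Omega)$. The rest of the argument has three steps.

\medskip\noindent{\em Step 1: For compatible data, \eqref{w} has a unique local solution in $X_s$. It can be continued while $\|w\|_{H^s}$ stays bounded.}

In this step $\e$ is fixed. On $[0,t_1]$, consider the set of $\tilde w\in X_s$ with $\partial_t^j\tilde w(0)=w_j$ for $j\le k$. It contains an element whose norm is bounded in terms of $\|w_0\|_{H^s}$. Indeed, extend the $w_j$ to $\R^d$, form $\sum_j\frac{t^j}{j!}\chi(t(1-\Delta))w_j$, and apply the orthogonal projection of $H^1(\Omega)$ onto $H^1_0(\Omega)$, which is bounded on each $H^l$, $l\ge1$.

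For $\tilde w$ in this set, $F=\GG(\tilde w)$ lies in $X_s$ by \eqref{prod}. Let $w$ solve the linear equation with right-hand side $F$ and initial value $w_0$. The Dirichlet Schr\"odinger group is unitary on $H^1_0$. By compatibility, $\partial_t^jw$ is given for $j\le k$ by Duhamel's formula in $H^1_0$, with data $w_j$ and source $\partial_t^jF$. For $j<k$, elliptic regularity yields
\begin{equation}\label{ell}
\|\partial_t^jw\|_{H^{s-2j}}\le\frac{C}{\e^2}\Big(\|\partial_t^{j+1}w\|_{H^{s-2j-2}}+\|\partial_t^jF\|_{H^{s-2j-2}}+\|\partial_t^jw\|_2\Big).
\end{equation}
The middle norm differs from its initial value by at most $t_1\|F\|_{X_s}$. Hence
\[
\|w\|_{X_s}\le C(\e,\|w_0\|_{H^s})+C(\e)\,t_1\|F\|_{X_s},
\]
and differences satisfy the same bound without the first term. The map $\tilde w\mapsto w$ is therefore a contraction of a large ball, for some $t_1$ depending only on $\e$ and $\|w_0\|_{H^s}$.

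\medskip
Let $N\ge3$, and let $[0,T_*]\subset[0,T]$ be the largest interval on which the solution exists and satisfies
\begin{equation}\label{boot}
\|w(t)\|_{H^s}\le\e^2.
\end{equation}

\medskip\noindent{\em Step 2: For small $\e$ we have $\|w(t)\|_2\le C\e^{N-1}$ on $[0,T_*]$.}

Let $v=w/\psi_a$. Division by $z$ costs one derivative for functions that vanish on $\partial\Omega$. Thus $v\in C([0,T_*];H^{s-1})\cap C^1([0,T_*];H^{s-3})$, which justifies the computations below since $s\ge5$. Furthermore,
\begin{equation}\label{vinf}
\|v\|_\infty\le C\|w\|_{W^{1,\infty}}\le C\e^2.
\end{equation}
Using $\nabla\psi_a/\psi_a=\nabla n/(2n)+iU/\e$, we find that
\begin{equation}\label{v}
i\e(\partial_t+U\cdot\nabla)v+\frac{\e^2}{2n}\Div(n\nabla v)=\big[n(|1+v|^2-1)-\tilde R\big](1+v)=:2nv_1+R,
\end{equation}
where $R=n(|v|^2+2v_1v+|v|^2v)-\tilde R(1+v)$. As $\|\sqrt n\,v\|_2\le\|v\|_*/\e$, it follows from \eqref{vinf} that
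\begin{equation}\label{R}
\|R\|_*\le C\e\|v\|_*+\OO(\e^\infty).
\end{equation}

Define $Y=Y_1+iY_2$ by
\[
nY_1=-\frac{\e^2}{2}\Div(n\nabla v_1)+2n^2v_1+\e n\,c\cdot\nabla v_2,\qquad
nY_2=-\frac{\e^2}{2}\Div(n\nabla v_2)-\e\Div(nv_1c).
\]
An integration by parts shows that the differential of $\EE$ is
\begin{equation}\label{dE}
\EE'(v)\zeta=\int_\Omega n\,(Y,\zeta).
\end{equation}
This holds for $\zeta\in H^1_0$ in Case II, and for all $\zeta\in H^1$ in Case I, where $n=0$ on $\Sigma$. Separating real and imaginary parts, we rewrite \eqref{v} as
\begin{equation}\label{ham}
D_bv=-\frac i\e Y+\xi,\qquad\xi=\omega v_1-\frac i\e R.
\end{equation}
In Case II both $D_bv$ and $\xi$ vanish on $\Sigma$, because $v$ and $\tilde R$ do and $b$ is tangent. So in either case \eqref{dE} applies to $D_bv$ and to $\xi$. Since $(Y,iY)=0$, the singular term drops out, and
\begin{equation}\label{cancel}
\EE'(v)D_bv=\EE'(v)\xi\le C\|v\|_*\|\xi\|_*\le C\|v\|_*^2+\OO(\e^\infty).
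\end{equation}
Here we used \eqref{R} and $\|\omega v_1\|_*\le C\|v\|_*$. The latter holds because $\omega=0$ in Case I, and by \eqref{bounds} and $n\ge\gamma$ in Case II.

To differentiate $\EE(v)$ in time, we apply $D_b+\Div b$ to its integrand. No boundary term arises, since either $n=0$ on $\Sigma$ or $b$ is tangent. We have $D_b\partial_lv=\partial_lD_bv-\partial_lb\cdot\nabla v$. The terms containing $D_bv$ add up to $\EE'(v)D_bv$. Each of the others contains $\nabla b$, $D_bn$ or $D_bc$, and is at most $C\|v\|_*^2$ by \eqref{bounds}. (The terms with $c$ occur only when $n\ge\gamma$.) Thus, by \eqref{cancel},
\[
\frac{d}{dt}\EE(v)\le C\|v\|_*^2+\OO(\e^\infty).
\]
Next, \eqref{cont}, \eqref{v} and \eqref{R} give
\[
\frac{d}{dt}\,\e^2\!\int_\Omega n|v|^2=2\e\int_\Omega n\big[|v|^2\im\tilde R-2nv_1v_2-(v,iR)\big]\le C\|v\|_*^2+\OO(\e^\infty).
\]
Adding these inequalities, and using Lemma \ref{lem:coer}, Gronwall's inequality and \eqref{hardy}, we obtain
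\[
\e\|w(t)\|_2\le\|v(t)\|_*\le C\|w_0\|_{H^1}+\OO(\e^\infty)\le C\e^N.
\]

\medskip\noindent{\em Step 3: If $N$ is large, then \eqref{main} holds on $[0,T_*]$, and $T_*=T$.}

We write $x\lesssim x'$ if $x\le\e^{-C}x'$ for small $\e$, with $C$ independent of $N$. Let $\delta=\e^{(N-1)/s}$. Interpolation between Step 2 and \eqref{boot} gives $\|w\|_{H^{s-1}}\le C\delta$. From \eqref{w} and \eqref{prod} we obtain, by induction on $j$,
\begin{equation}\label{time}
\|\partial_t^jw\|_{H^{s-1-2j}}\lesssim\delta,\qquad\|\partial_t^jw\|_{H^{s-2j}}\lesssim\|w\|_{H^s}+\e^N,\qquad0\le j\le k.
\end{equation}
The function $W=\partial_t^kw$ takes values in $H^1_0$ and solves
\[
i\e\partial_tW=\mathcal HW+F,\qquad\mathcal H=-\frac{\e^2}{2}\Delta+G'(\psi).
\]
Here $G'(\psi)$ is the real differential of $G$, which is a symmetric $2\times2$ matrix. The function $F+\partial_t^kR_a$ is a sum of products of one, two or three factors $\partial_t^jw$ or $\partial_t^j\bar w$ with $j<k$, whose orders add up to at most $k$. Its coefficients and their derivatives are $\lesssim1$. Since $s-2>d/2$, \eqref{prod} and the first bound in \eqref{time} show that $F\in H^1_0$ and $\|F\|_{H^1}\lesssim\delta$. We also have $\|\partial_t\psi\|_\infty\lesssim1$. Hence, with $\langle\cdot,\cdot\rangle$ denoting the real pairing of $H^{-1}$ and $H^1_0$,
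\[
\frac{d}{dt}\langle\mathcal HW,W\rangle=\int_\Omega\big(\partial_t[G'(\psi)]W,W\big)-\frac2\e\langle\mathcal HW,iF\rangle\lesssim\|W\|_2^2+\delta\|W\|_{H^1}\lesssim\delta.
\]
By \eqref{time}, $\|W(0)\|_{H^1}\lesssim\e^N$ and $\|W\|_2\lesssim\delta$. It follows that $\|W\|_{H^1}\lesssim\delta^{1/2}$.

We now apply \eqref{ell} with right-hand side $\GG(w)$, successively for $j=k-1,\dots,0$. By \eqref{time} its last two terms are $\lesssim\delta$, and we arrive at $\|w\|_{H^s}\lesssim\delta^{1/2}$. For large $N$ this gives $\|w\|_{H^s}\le\e^m<\e^2$ on $[0,T_*]$. Step 1 and the maximality of $T_*$ imply that $T_*=T$.

Finally, the first estimate in \eqref{point} follows from \eqref{main} and the boundedness of $A_1$. The second follows from $|\psi|=\sqrt n\,|1+v|$, Lemma \ref{lem:bounds} and \eqref{vinf}.
\end{proof}

In Case I the cancellation \eqref{cancel} has a nonlinear version. It leads to a modulated energy estimate in the spirit of \cite{Br,LZ}, with the layer included in the reference state.

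\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $V=\psi/\psi_a$, $f=|\psi|^2-n=n(|V|^2-1)$, and
\[
E(V)=\frac12\int_\Omega\big(\e^2n|\nabla V|^2+f^2\big),\qquad Y=-\frac{\e^2}{2n}\Div(n\nabla V)+fV.
\]
Since $n=0$ on $\Sigma$, we have $E'(V)\zeta=2\int n(Y,\zeta)$ for all $\zeta\in H^1$. Equation \eqref{v} reads $\e D_bV=-iY+i\tilde RV$. Differentiating in time as in Step 2, we get
\[
\frac{d}{dt}E(V)\le CE(V)+\frac1\e E'(V)(i\tilde RV).
\]
The last term is at most
\[
\frac C\e\int_\Omega\Big(\e^2n|\nabla V|^2|\tilde R|+\e^2\sqrt n\,|\nabla V|\,|\psi|\,|\nabla\tilde R|+|f|\,|\psi|^2|\tilde R|\Big)\le E(V)+\OO(\e^\infty),
\]
because $|\psi|^2=n+f$ and $\tilde R=\OO(\e^\infty)$. None of the constants depends on $\psi$. Hence $E(V(t))\le CE(V(0))+\OO(\e^\infty)$.

At $t=0$ we have $V=e^{-i(\Phi-\phi)/\e}(1+\tilde r/A)$, where $\tilde r=r-\e A_1\in H^1_0$. The functions $A_1$, $\e\nabla A_1$ and $\nabla(\Phi-\phi)/\e$ are bounded in $L^2\cap L^\infty$. By \eqref{hardy}, $E(V(0))^{1/2}$ is therefore bounded by the right-hand side of \eqref{rough}. As $\|n-A_0^2\|_2\le C\e$ at all times, the theorem follows.
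\end{proof}

\end{document}
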